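# Entropy and invariant measures of arbitrary 𝔅-free subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve three problems, going back to Sarnak, for every 𝔅-free subshift over ℤ or over the integers of a number field. The topological entropy is log 2 times the difference between the upper and lower Banach densities of the set of multiples. All invariant measures have an arithmetic description. Intrinsic ergodicity can fail: the ergodic measures of maximal entropy always form a compact set, and every nonempty compact metrizable space occurs, even for minimal systems over ℤ. It follows that zero entropy is equivalent to unique ergodicity, and that Sarnak's Möbius disjointness conjecture holds for all 𝔅-free subshifts over ℤ.

## 1. Introduction

Let $R$ be the ring of integers of a number field $K$ of degree $d$. The results below are new already for $R=\mathbb Z$. Let $\mathfrak B$ be any family of nonzero ideals. We may assume it is primitive, meaning that no member divides another. Put
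$$\mathcal M=\bigcup_{\mathfrak b\in\mathfrak B}\mathfrak b,\qquad \eta=1_{R\setminus\mathcal M}.$$
The *𝔅-free subshift* $X_\eta\subseteq\{0,1\}^R$ is the orbit closure of $\eta$ under the shifts $(S_nx)_k=x_{k+n}$.

The following problems were raised by Sarnak [S] for squarefree numbers and are stated for general $\mathfrak B$ in [DKS, §1.1].

1. Describe the invariant measures of $X_\eta$.
2. Compute its topological entropy $h(X_\eta)$.
3. Decide whether it is intrinsically ergodic, that is, has a unique measure of maximal entropy.

### Previous results

Let $\mathfrak D$ be the set of ideals $\mathfrak d$ such that $\mathfrak d\mathcal C\subseteq\mathfrak B$ for some infinite pairwise coprime family $\mathcal C$. Let $\mathfrak B^*$ be the primitive reduction of $\mathfrak B\cup\mathfrak D$, and $\eta^*$ the corresponding sequence. Then **$\eta^*$ is Toeplitz and $X_{\eta^*}$ is the unique minimal subset of $X_\eta$.** This is due to Keller [K1] over $\mathbb Z$, and to Dymek, Kasjan and Kułaga-Przymus [DKK] in general.

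Over $\mathbb Z$, the following was known.

- The three problems were solved for Erdős families, those that are infinite and pairwise coprime with $\sum 1/b<\infty$ [P, ALR, KLW].
- For arbitrary $\mathfrak B$ they were solved for the *hereditary closure* of $X_\eta$, which is in general a larger system [DKKL].
- Problems 2 and 3 were solved for proximal $X_\eta$ in [KLRS]. That paper notes that no entropy formula is known in general.
- The strongest results are those of Dymek, Kułaga-Przymus and Sell [DKS]. They solve all three problems when $\eta^*$ is a *regular* Toeplitz sequence, proving a conjecture of Keller. They also compute the entropy when $X_{\eta^*}$ is uniquely ergodic. They leave open whether zero entropy forces unique ergodicity in the irregular case.

These hypotheses are real restrictions: Keller [K2] constructed minimal 𝔅-free systems of positive entropy. In number fields, the entropy [ADK] and intrinsic ergodicity [C] were known for Erdős families.

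### New results

A *box* is a translate of $\{0,\dots,L-1\}^d$ in a fixed integral basis. The Banach densities $\overline{BD}(\mathcal M)$ and $\underline{BD}(\mathcal M)$ are the limits, as $L\to\infty$, of the largest and smallest proportion of a box lying in $\mathcal M$.

**Theorem A.** *For every $\mathfrak B$,*
$$h(X_\eta)=\bigl(\overline{BD}(\mathcal M)-\underline{BD}(\mathcal M)\bigr)\log2 .$$

Let $\widehat R=\prod_{\mathfrak p}R_{\mathfrak p}$ be the profinite completion, with Haar probability measure $m$. Put $U=\bigcup_{\mathfrak b\in\mathfrak B}\mathfrak b\widehat R$, so that $U\cap R=\mathcal M$. Let $\Omega$ be the conull set of points all of whose valuations $v_{\mathfrak p}$ are finite.

An ideal is *$y$-smooth* if all its prime factors have norm at most $y$, and *$y$-rough* if all have norm greater than $y$. The unit ideal is both. For $z\in\Omega$ write
$$[z]_y=\prod_{\mathrm N\mathfrak p\le y}\mathfrak p^{v_{\mathfrak p}(z)}.$$

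**Definition.** A tuple $(\mathfrak d_1,\dots,\mathfrak d_r)$ of $y$-smooth ideals is *$y$-completable* if there are pairwise coprime $y$-rough ideals $\mathfrak c_1,\dots,\mathfrak c_r$, called *cofactors*, such that each $\mathfrak d_i\mathfrak c_i$ is divisible by a member of $\mathfrak B$.

A Borel set $A\subseteq\widehat R$ is *erasable* if the following holds. Whenever $z_1,\dots,z_r\in A\cap\Omega$ pairwise share only finitely many prime divisors, the tuple $([z_1]_y,\dots,[z_r]_y)$ is $y$-completable for all large $y$.

If $A$ is erasable then so is $A\cup U$, since points of $U$ can use the cofactor $R$. Let $\mathcal E$ be the family of erasable sets containing $U$. For $A\in\mathcal E$ and $z\in\widehat R$ put
$$X(A,z)=\{x\in\{0,1\}^R:\ x_n=0\text{ if }z+n\in U,\quad x_n=1\text{ if }z+n\notin A\}.$$
We let $n\in R$ act on $\widehat R\times\{0,1\}^R$ by $(z,x)\mapsto(z+n,S_nx)$.

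**Theorem B.**

(a) *If $A\in\mathcal E$, then $X(A,z)\subseteq X_\eta$ for almost every $z$.*

(b) *An ergodic measure $\nu$ on $\{0,1\}^R$ is carried by $X_\eta$ if and only if there are $A\in\mathcal E$ and an invariant probability measure $\lambda$ on $\widehat R\times\{0,1\}^R$, with second marginal $\nu$, such that $x\in X(A,z)$ almost surely.*

Define $\kappa_A$ to be the law of the following random $x\in X(A,z)$. Choose $z$ according to $m$, and toss independent fair coins at the sites $n$ with $z+n\in A\setminus U$. In particular, $\kappa_U$ is the Mirsky measure.

Let $\mathcal E_{\max}$ consist of the members of $\mathcal E$ of largest measure, modulo null sets, with the metric $m(A\triangle A')$.

**Theorem C.** *The space $\mathcal E_{\max}$ is nonempty and compact. The map $A\mapsto\kappa_A$ is a homeomorphism from it onto the set of ergodic measures of maximal entropy of $X_\eta$.*

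**Theorem D.** *For every nonempty compact metrizable space $Y$ there is $\mathfrak B\subseteq\mathbb N$ such that $\eta$ is Toeplitz and the ergodic measures of maximal entropy of $X_\eta$ form a space homeomorphic to $Y$.*

Thus the simplices of measures of maximal entropy of 𝔅-free subshifts are exactly the metrizable Bauer simplices. In particular, Problem 3 has a negative answer in general. This contrasts with the hereditary closure, which is always intrinsically ergodic over $\mathbb Z$ [DKKL].

**Corollary E.** *Let $U^*$ be the analogue of $U$ for $\mathfrak B^*$.*

(a) *$X_\eta$ has zero entropy if and only if it is uniquely ergodic.*

(b) *Let $R=\mathbb Z$ and let $\mu$ be the Möbius function. Then $\frac1N\sum_{n\le N}\mu(n)\phi(S_nx)\to0$ for all $x\in X_\eta$ and $\phi\in C(X_\eta)$ if and only if $h(X_\eta)=0$.*

(c) *The families $\mathfrak B$ and $\mathfrak B^*$ have the same space $\mathcal E_{\max}$, and*
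$$h(X_\eta)=h(X_{\eta^*})+m(U^*\setminus U)\log 2.$$
*The single set $A=U^*$ suffices in Theorem B(b) if and only if $X_{\eta^*}$ is uniquely ergodic. In that case $X_\eta$ is intrinsically ergodic.*

Part (c) gives the exact range of validity of the description of measures proved in [DKS] for regular $\eta^*$.

### Method

The starting point is the proof in [DKK] that $\eta^*\in X_\eta$. It fixes a window modulo a large period. It then erases each non-periodic position by the Chinese remainder theorem, using a separate member of a pairwise coprime family for each position.

There, each core $\mathfrak d$ has infinitely many coprime cofactors. We ask only that finitely many cores have coprime cofactors *jointly*. This weaker condition still permits the erasure (§3), and it can hold nontrivially when $\mathfrak D=\emptyset$.

The main new step is a converse (§4). Any positive density of zeros supplies coprime cofactors, because random elements of dense sets rarely share a large prime. Finally, two erasable sets may compete for the same primes, so that their union is not erasable. This produces the examples in §7.

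## 2. Preliminaries

Under $m$ the valuations are independent, and $m(v_{\mathfrak p}\ge j)=\mathrm N\mathfrak p^{-j}$. Let $\mathcal V$ be the σ-algebra they generate.

Call $A\in\mathcal V$ *increasing* if, within $\Omega$, raising valuations preserves membership in $A$. The set $U$ is increasing. If independent valuations are replaced by stochastically smaller independent ones, the probability of an increasing set cannot go up.

For a $y$-smooth ideal $\mathfrak d$, let $C_y(\mathfrak d)$ be the clopen set on which $v_{\mathfrak p}(z)=v_{\mathfrak p}(\mathfrak d)$ for all $\mathrm N\mathfrak p\le y$. For bounded measurable $f$, let $f_y(\mathfrak d)$ be the mean of $f$ on $C_y(\mathfrak d)$. Martingale convergence gives
$$f_y([z]_y)\longrightarrow \mathbb E(f\mid\mathcal V)(z)\quad\text{for almost every }z.\tag{1}$$

Let $U_k$ be the clopen union of the sets $\mathfrak b\widehat R$ with $\mathfrak b\in\mathfrak B$ and $\mathrm N\mathfrak b\le k$. Then $\varepsilon_k:=m(U\setminus U_k)\to0$.

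The next lemma adapts the Dirichlet series argument of Davenport and Erdős [DE]. See [H] for their theorem for ideals.

**Lemma 1.** *Let $C\subseteq\widehat R$ be clopen and $I\subseteq R$ finite. If the set $\{w\in C: w+i\notin U\text{ for all }i\in I\}$ has measure $\delta>0$, then it contains an element of $R$.*

*Proof.* Let $\mathcal T_k$ be the set of nonzero ideals that are divisible by a member of $\mathfrak B$, but by none of norm at most $k$. Let $T_k(t)$ count those of norm at most $t$.

For $s>1$, choose an ideal $\mathfrak a$ with probability $\mathrm N\mathfrak a^{-s}/\zeta_K(s)$. Its valuations are independent and stochastically smaller than under $m$. So it is divisible by a member of $\mathfrak B$ with probability at most $m(U)$. As $s\downarrow1$, the probability that it is divisible by a member of norm at most $k$ tends to $m(U_k)$. Hence
$$\limsup_{s\downarrow1}\frac{s}{\zeta_K(s)}\int_1^\infty T_k(t)\,t^{-s-1}\,dt\le\varepsilon_k .$$
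Since $\zeta_K$ has a simple pole at $1$, we get $\liminf_{t\to\infty}T_k(t)/t\ll_K\varepsilon_k$.

For real $t>0$, let $G_t$ be the set of $n\in R$ with $|\sigma(n)-3t|\le t$ for every embedding $\sigma:K\to\mathbb C$. These are the lattice points in a dilate of a fixed convex body. So $|G_t|\asymp t^d$ for large $t$, and $G_t$ equidistributes in $\widehat R$.

For large $t$, all conjugates of elements of $G_t+I$ have modulus in $[t,5t]$. Two such elements generating the same ideal differ by a unit whose conjugates have modulus at most $5$. There are finitely many such units. Therefore
$$\#\{n\in G_t: n+i\in U\setminus U_k\text{ for some }i\in I\}\ll_K |I|\,T_k\bigl((5t)^d\bigr).$$
Fix $k$ large. For arbitrarily large $t$, this count is less than $\delta|G_t|/2$. On the other hand, at least $(\delta-o(1))|G_t|$ elements of $G_t$ lie in the clopen set $\{w\in C:w+i\notin U_k\text{ for all }i\in I\}$. The lemma follows. ∎

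## 3. Proof of Theorem B(a)

Let $u=1_U$. By (1), almost every $z$ satisfies $z+n\in\Omega$ and $u_y([z+n]_y)\to u(z+n)$ for all $n\in R$. Fix such a $z$, a point $x\in X(A,z)$ and a finite set $F\subseteq R$. We show that $x|_F$ occurs in $\eta$.

Put $J=\{j\in F:x_j=0\}$ and $I=F\setminus J$. Then $z+j\in A$ for $j\in J$, and $z+i\notin U$ for $i\in I$. A common prime divisor of $z+j$ and $z+j'$ divides $j-j'$, so there are finitely many when $j\ne j'$. We can therefore choose $y$ so large that:

- every prime dividing a nonzero difference of elements of $F$ has norm at most $y$;
- the tuple $([z+j]_y)_{j\in J}$ is $y$-completable, with cofactors $\mathfrak c_j$;
- $\sum_{i\in I}u_y([z+i]_y)<1$.

Take $e$ larger than every $v_{\mathfrak p}(z+n)$ with $n\in F$ and $\mathrm N\mathfrak p\le y$. Let $\mathfrak q=\prod_{\mathrm N\mathfrak p\le y}\mathfrak p^e$. By the Chinese remainder theorem,
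$$C=\{w\in\widehat R:\ w\equiv z\pmod{\mathfrak q},\quad w\equiv-j\pmod{\mathfrak c_j}\text{ for }j\in J\}$$
is a nonempty clopen set. For $w\in C$ and $j\in J$, the element $w+j$ is divisible by $[z+j]_y\mathfrak c_j$, so $w+j\in U$.

Now let $w$ be uniform on $C$ and let $i\in I$. At primes of norm at most $y$, the valuations of $w+i$ equal those of $z+i$. At a prime dividing some $\mathfrak c_j$ the valuation is zero, because that prime does not divide $i-j$. The remaining valuations are independent and have their Haar distribution. Since $U$ is increasing,
$$\mathbb P(w+i\in U)\le u_y([z+i]_y).$$

So, with positive probability, $w+i\notin U$ for all $i\in I$. Lemma 1 gives $n\in R\cap C$ with this property. Then $S_n\eta$ agrees with $x$ on $F$. ∎

## 4. Proof of Theorem B(b)

Put $\tau(y)=\sum_{\mathrm N\mathfrak p>y}\mathrm N\mathfrak p^{-2}$, which tends to $0$. Call a measurable $f:\widehat R\to[0,1]$ *good* if the following holds for all $r$, $y$ and $\delta>0$ with $r^2\tau(y)<\delta^2$:

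> Every tuple $(\mathfrak d_1,\dots,\mathfrak d_r)$ of $y$-smooth ideals with all $f_y(\mathfrak d_i)>\delta$ is $y$-completable.

**Lemma 2.** *If $f$ is good, then*
$$A(f)=U\cup\Bigl\{z\in\Omega:\ \liminf_{y\to\infty}\ \max_{\mathfrak d\mid[z]_y}f_y(\mathfrak d)>0\Bigr\}$$
*is an increasing member of $\mathcal E$, and $f=0$ almost everywhere outside $A(f)$.*

*Proof.* The set lies in $\mathcal V$ and is increasing by its definition. By (1), $\mathbb E(f\mid\mathcal V)$ vanishes almost everywhere outside it, and hence so does $f$.

Let $z_1,\dots,z_r$ lie in the second set of the union. There is $\delta>0$ such that, for all large $y$, each $[z_i]_y$ has a divisor $\mathfrak d_i$ with $f_y(\mathfrak d_i)>\delta$. Once $r^2\tau(y)<\delta^2$, these divisors admit cofactors. The same cofactors work for the ideals $[z_i]_y$. Adjoining $U$ preserves erasability. ∎

Let $Z$ be the closure of $\{(n,S_n\eta):n\in R\}$ in $\widehat R\times\{0,1\}^R$. Every invariant probability measure on this product has first marginal $m$, since $R$ is dense in $\widehat R$.

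**Lemma 3.** *If $\lambda$ is an ergodic measure on $Z$, then $f(z)=\lambda(x_0=0\mid z)$ is good.*

*Proof.* Take a point of $Z$ that is generic for $\lambda$, and approximate it by points $(n,S_n\eta)$. This gives boxes $Q_L$ of side $L\to\infty$ such that
$$\frac{|Q_L\cap\mathcal M\cap C|}{|Q_L|}\longrightarrow\int_Cf\,dm\quad\text{for every clopen }C\subseteq\widehat R.\tag{2}$$

Let $r,y,\delta$ and $\mathfrak d_i$ be as in the definition of goodness. Put $C_i=C_y(\mathfrak d_i)$ and $\ell_i=\int_{C_i}f\,dm>\delta\, m(C_i)$. Choose $n_i\in Q_L\cap\mathcal M\cap C_i$ uniformly and independently. For a fixed prime with $\mathrm N\mathfrak p>y$, (2) gives
$$\lim_{L\to\infty}\mathbb P(n_i\in\mathfrak p)\le\frac{m(C_i)}{\ell_i\,\mathrm N\mathfrak p}\le\frac1{\delta\,\mathrm N\mathfrak p}.\tag{3}$$

We also need a bound uniform in $\mathfrak p$. A nonzero element of $\mathfrak p$ has absolute norm at least $\mathrm N\mathfrak p$. So distinct elements of $\mathfrak p$ are at distance $\gg_K(\mathrm N\mathfrak p)^{1/d}$ in our coordinates. If $Q_L$ contains two of them, then $\mathrm N\mathfrak p\ll_K L^d$, and a packing argument gives $|Q_L\cap\mathfrak p|\ll_K L^d/\mathrm N\mathfrak p$. In all cases,
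$$\#\{(n,n')\in(Q_L\cap\mathfrak p)^2:n\ne n'\}\ll_K|Q_L|^2/\mathrm N\mathfrak p^2.\tag{4}$$

The probability that some $n_i$ is zero, or that two coincide, tends to $0$. Fix $y'>y$. Use (3) for primes of norm in $(y,y']$ and (4) for larger primes. The probability that two of the $n_i$ share a prime of norm greater than $y$ then has upper limit at most
$$r^2\delta^{-2}\tau(y)+O_K\bigl(r^2\tau(y')/\min_i\ell_i^2\bigr).$$
This is less than $1$ for large $y'$. So some choice of nonzero $n_i$ has no such shared prime. The ideals $\mathfrak c_i=(n_i)\mathfrak d_i^{-1}$ are the required cofactors. ∎

The "if" part of Theorem B(b) follows from part (a).

Conversely, let $\nu$ be ergodic on $X_\eta$. Since $Z$ projects onto $X_\eta$, the measure $\nu$ lifts to an ergodic measure $\lambda$ on $Z$. Since $U$ is open, $z\in U$ implies $x_0=0$ on $Z$. By Lemmas 2 and 3, the set $A=A(f)$ lies in $\mathcal E$ and $\lambda(x_0=0,\ z\notin A)=0$. By invariance, $x\in X(A,z)$ almost surely. ∎

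## 5. Proofs of Theorems A and C

### Banach densities

The densities $\overline{BD}(\mathcal M)$ and $\underline{BD}(\mathcal M)$ are the maximum and minimum of $\nu(x_0=0)$ over ergodic measures $\nu$ on $X_\eta$. This is a standard fact about orbit closures.

By Theorem B(b), each such $\nu$ satisfies $m(U)\le\nu(x_0=0)\le m(A)$ for some $A\in\mathcal E$. Conversely, take any $A\in\mathcal E$, including $A=U$, and set $x_n=0$ exactly when $z+n\in A$. By Theorem B(a), this defines an ergodic measure on $X_\eta$ with $\nu(x_0=0)=m(A)$. Therefore
$$\underline{BD}(\mathcal M)=m(U),\qquad \overline{BD}(\mathcal M)=\alpha:=\max_{A\in\mathcal E}m(A),\tag{5}$$
and the maximum is attained.

### Entropy

Let $\nu,\lambda,A$ be as in Theorem B(b). For every box $F$ we claim that
$$|F|\,h(\nu)\le H_\lambda(x|_F\mid z)\le|F|\,m(A\setminus U)\log2.\tag{6}$$

For the first inequality, let $F'$ be a box tiled by $k^d$ translates of $F$. The partition of $\widehat R$ into classes modulo an ideal $\mathfrak q$ is invariant, so
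$$H(x|_{F'})\le\log\mathrm N\mathfrak q+k^dH(x|_F\mid z\bmod\mathfrak q).$$
Divide by $k^d$ and let $k\to\infty$. Then take $\mathfrak q=(j!)$ and let $j\to\infty$.

For the second inequality, note that given $z$, the block $x|_F$ takes at most $2^{\#\{n\in F\,:\,z+n\in A\setminus U\}}$ values. Equality holds exactly when it is conditionally uniform on these values.

Thus $h(\nu)\le m(A\setminus U)\log2$, and equality forces $\nu=\kappa_A$. The measure $\kappa_A$ does attain equality, because $H(x|_F)\ge H(x|_F\mid z)$. It is carried by $X_\eta$ by Theorem B(a). It is ergodic, being a factor of the product of an ergodic rotation and a Bernoulli shift.

The variational principle and (5) now prove **Theorem A**. We have also shown that the ergodic measures of maximal entropy are exactly the $\kappa_A$ with $A\in\mathcal E_{\max}$.

### Compactness

**Lemma 4.** *If $A_k\in\mathcal E$ and $1_{A_k}\to f$ weakly in $L^2(m)$, then $f$ is good.*

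*Proof.* Take $r,y,\delta,\mathfrak d_i$ as in the definition of goodness, and put $C_i=C_y(\mathfrak d_i)$. For some $k$ we have $m(A_k\cap C_i)>\delta\,m(C_i)$ for every $i$.

Choose $z_i$ independently and uniformly in $A_k\cap C_i$. A prime of norm greater than $y$ divides $z_i$ with probability at most $1/(\delta\,\mathrm N\mathfrak p)$. Since $r^2\tau(y)<\delta^2$, we can choose the $z_i$ in $\Omega$ so that no two share such a prime.

For large $y'>y$, the ideals $[z_i]_{y'}$ have $y'$-rough cofactors $\mathfrak c_i'$. The ideals $\mathfrak c_i'[z_i]_{y'}\mathfrak d_i^{-1}$ are then $y$-rough and pairwise coprime, and they are cofactors for the $\mathfrak d_i$. ∎

Given a sequence in $\mathcal E_{\max}$, pass to a subsequence whose indicators converge weakly to some $f$. By Lemmas 2 and 4,
$$\alpha=\int f\,dm\le m(A(f))\le\alpha.$$
So $f=1_{A(f)}$ almost everywhere. Weak convergence of indicators to an indicator implies convergence in measure. Hence $\mathcal E_{\max}$ is compact.

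Applied to a constant sequence, this argument also shows that every member of $\mathcal E_{\max}$ has an increasing representative.

### The homeomorphism

The marginals of $\kappa_A$ and $\kappa_{A'}$ on a finite set $F$ are within total variation distance $|F|\,m(A\triangle A')$. So $A\mapsto\kappa_A$ is continuous, and it remains to prove injectivity.

Let $A\in\mathcal E_{\max}$ be increasing and let $\mathfrak q$ be a nonzero ideal. By the ergodic theorem, for $\kappa_A$-almost every $x$ the frequencies of zeros on the cosets of $\mathfrak q$ are the numbers
$$\tfrac12\,m(U\mid g+\mathfrak q\widehat R)+\tfrac12\,m(A\mid g+\mathfrak q\widehat R),\qquad g\in R/\mathfrak q,$$
in some order.

On each coset the valuations are independent, and they are stochastically largest on $\mathfrak q\widehat R$. So the largest frequency occurs at $g=0$. Thus $\kappa_A$ determines $m(A\cap\mathfrak q\widehat R)$ for every $\mathfrak q$.

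The sets $\mathfrak q\widehat R$ are closed under intersection and generate $\mathcal V$. Since $A\in\mathcal V$, these numbers determine $A$ up to a null set. This proves **Theorem C**. ∎

## 6. Proof of Corollary E

**(a)** If the entropy is zero, then $m(A\setminus U)=0$ for every $A\in\mathcal E$. By Theorem B, the only ergodic measure is $\kappa_U$. If the entropy is positive, then $\kappa_U$, which has entropy zero, is not the only invariant measure.

**(b)** Suppose the entropy is zero. Since $U_k\cap\mathbb Z$ is a periodic subset of $\mathcal M$, Theorem A and (5) give $\overline{BD}(\mathcal M\setminus U_k)=\varepsilon_k$. Hence, for every $(z,x)\in Z$, the sequence $x$ differs from the periodic sequence $1-1_{U_k}(z+n)$ on a set of upper density at most $\varepsilon_k$.

The Möbius function is orthogonal to periodic sequences, by the prime number theorem in progressions. Letting $k\to\infty$ proves the claim for $\phi$ depending on finitely many coordinates. Such functions are dense in $C(X_\eta)$.

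Suppose instead that $m(A\setminus U)>0$ for some $A\in\mathcal E$. Put $E_z=\{n\ge1:z+n\in A\setminus U\}$. The reverse Fatou lemma gives
$$\int\limsup_{N\to\infty}\frac1N\sum_{n\le N,\ n\in E_z}\mu^2(n)\,dm(z)\ge\frac6{\pi^2}\,m(A\setminus U)>0.$$
Choose $z$ for which the integrand is positive and $X(A,z)\subseteq X_\eta$. Take $x^+,x^-\in X(A,z)$ that agree outside $E_z$, with $x_n^\pm=1$ on $E_z$ exactly when $\mu(n)=\pm1$. Then
$$\sum_{n\le N}\mu(n)(x_n^+-x_n^-)=\sum_{n\le N,\ n\in E_z}\mu^2(n).$$
So one of $x^\pm$ correlates with $\mu$.

**(c)** Completability is the same for $\mathfrak B$ and $\mathfrak B^*$. One direction is clear. For the other, suppose $\mathfrak d_i\mathfrak c_i$ is divisible by $\mathfrak e\in\mathfrak D$, where $\mathfrak e\mathcal C\subseteq\mathfrak B$ with $\mathcal C$ infinite and pairwise coprime. Multiply $\mathfrak c_i$ by a member of $\mathcal C$ that is $y$-rough and coprime to all current cofactors. Doing this for each such $i$ in turn gives cofactors for $\mathfrak B$.

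So the two families have the same erasable sets, and adjoining $U^*$ preserves erasability. They therefore have the same $\alpha$ and the same $\mathcal E_{\max}$. The entropy identity follows.

By (a), $X_{\eta^*}$ is uniquely ergodic exactly when $\alpha=m(U^*)$. In that case every erasable set lies in $U^*$ up to a null set, and $\mathcal E_{\max}=\{U^*\}$. Otherwise some ergodic measure has $\nu(x_0=0)=\alpha>m(U^*)$, so $U^*$ does not suffice. ∎

## 7. Proof of Theorem D

Let $R=\mathbb Z$ and fix a metric on $Y$. It suffices to construct $\mathfrak B$ with $\mathcal E_{\max}$ homeomorphic to $Y$. By Corollary E(c) and Theorem C, the family $\mathfrak B^*$ is then the required Toeplitz example.

### Coordinates

For $k\ge1$ choose a finite $1/k$-dense set $T_k\subseteq Y$. Define the index sets
$$I_k=\{k\}\cup\{(k,t,j):t\in T_k,\ 1\le j\le k\},\qquad I_{\le k}=I_1\cup\dots\cup I_k.$$
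Choose pairwise disjoint sets of primes $P_i$, one for each index $i$, each with divergent reciprocal sum. We require that all primes in $P_i$ exceed $k$ when $i\in I_k$.

Writing $P_i=\{p_1<p_2<\cdots\}$, put
$$\xi_i(z)=\sum_{n:\ p_n\mid z}3^{-n},\qquad g_i(z)=m\{w:\xi_i(w)\le\xi_i(z)\}.$$
Since $\prod_{p\in P_i}(1-1/p)=0$, the law of $\xi_i$ has no atoms. Hence:

- The $g_i$ are continuous, independent and uniformly distributed on $[0,1]$.
- $g_i(z)$ is a nondecreasing function of the set of primes in $P_i$ that divide $z$.
- For every $\delta>0$, the inequality $g_i(z)>\delta$ forces $z$ to have a prime divisor in a fixed finite initial segment of $P_i$.

### The construction

We define continuous functions $\theta_i:Y\to[0,1)$ and sets $\emptyset=V_0\subseteq V_1\subseteq\cdots$ by induction on $k$. For $\beta\in Y$ write
$$A_k(\beta)=\{z:\ g_i(z)>\theta_i(\beta)\text{ for all }i\in I_{\le k}\text{ with }\theta_i(\beta)>0\},$$
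with $A_0(\beta)=\widehat{\mathbb Z}$. Put $a_k=\frac12+2^{-k-1}$.

Assume that $V_{k-1}$ depends only on the primes of the stages before $k$, that $m(V_{k-1})<\frac14$, and that $m(A_{k-1}(\beta)\cup V_{k-1})\ge a_{k-1}$ for all $\beta$.

Choose $\delta_k>0$ with $k|T_k|\delta_k<a_{k-1}-a_k$, and set
$$\theta_{k,t,j}(\beta)=\delta_k\min\{1,\max\{0,\ k\operatorname{dist}(\beta,t)-1\}\}.$$
This is $0$ when $\operatorname{dist}(\beta,t)\le1/k$, and is $\delta_k$ when $\operatorname{dist}(\beta,t)\ge2/k$.

Let $A'(\beta)$ be obtained from $A_{k-1}(\beta)$ by imposing the conditions for the indices $(k,t,j)$. Then $m(A'(\beta)\cup V_{k-1})>a_k$. So the equation
$$m(V_{k-1})+(1-\theta_k(\beta))\,m(A'(\beta)\setminus V_{k-1})=a_k$$
defines a continuous function $\theta_k:Y\to(0,1)$. Since $g_k$ is independent of $A'(\beta)$ and $V_{k-1}$,
$$m(A_k(\beta)\cup V_{k-1})=a_k\quad\text{for every }\beta.\tag{7}$$

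Let $\rho_{k,t,j}$ be the product of an initial segment of $P_{k,t,j}$. Take the segments so long that $\sum_{t,j}1/\rho_{k,t,j}<2^{-k-2}$ and
$$g_{k,t,j}(z)>\delta_k\ \Longrightarrow\ z\text{ shares a prime with }\rho_{k,t,j}.\tag{8}$$
Finally, set
$$V_k=V_{k-1}\cup\bigcup_{t\in T_k}\ \bigcup_{j\le k}\ \bigcup_{\operatorname{dist}(\beta,t)\le1/k}\bigl(A_k(\beta)\cap\rho_{k,t,j}\widehat{\mathbb Z}\bigr).$$
Since $m(V_k\setminus V_{k-1})<2^{-k-2}$ at every stage, the inductive hypotheses persist.

Put $V=\bigcup_kV_k$. Membership in $V$ is a monotone property of the set of prime divisors, and is always witnessed by finitely many of them. So if $\mathfrak B$ is the primitive reduction of $V\cap\mathbb N$, then $U=V$. In particular $m(U)\le\frac14$.

Put $A_\infty(\beta)=\bigcap_kA_k(\beta)$ and $E(\beta)=A_\infty(\beta)\cup U$. By (7), $m(E(\beta))=\frac12$ for every $\beta$.

### Step 1: each $E(\beta)$ is erasable

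It suffices to treat $A_\infty(\beta)$. Let $z_1,\dots,z_r\in A_\infty(\beta)\cap\Omega$, and let $y$ be such that no two of them share a prime greater than $y$.

Choose $k\ge\max(r,y)$ and $t\in T_k$ with $\operatorname{dist}(\beta,t)\le1/k$. Let $P=\bigcup_jP_{k,t,j}$. The primes in $P$ exceed $y$. Membership in $A_k(\beta)$ does not depend on them, because $\theta_{k,t,j}(\beta)=0$.

Let $e_j$ be the product of the primes in $(y,y']\setminus P$ that divide $z_j$. By continuity of the $g_i$, we have $[z_j]_ye_j\in A_k(\beta)$ for large $y'$. Hence $[z_j]_ye_j\rho_{k,t,j}\in V_k$. The integers $e_j\rho_{k,t,j}$, for $1\le j\le r$, are $y$-rough and pairwise coprime. They are the required cofactors.

### Step 2: every erasable set lies in some $E(\beta)$, up to a null set

First, $\overline{V_k}\setminus V_k$ is null. Indeed, $V_k$ is a finite union of sets of the form $\rho\widehat{\mathbb Z}\cap\{(g_i)_{i\in I_{\le k}}\in D\}$, where $D$ is an upward closed subset of a cube. The boundary of such a $D$ in the cube meets each line parallel to the main diagonal at most once, so it is Lebesgue null.

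Let $A$ be erasable. Take $z_1,\dots,z_r\in A\cap\Omega$ lying outside every $\overline{V_k}$ and pairwise sharing only finitely many primes. We claim that some $\beta\in Y$ satisfies
$$g_i(z_l)\ge\theta_i(\beta)\quad\text{for all indices }i\text{ and all }l\le r.\tag{9}$$

Take $k$ so large that no two $z_l$ share a prime greater than $k$. For large $y\ge k$, erasability gives cofactors $c_l$ with $n_l=[z_l]_yc_l\in V$. No two of the $n_l$ share a prime greater than $k$.

The integer $n_l$ has the same prime divisors up to $y$ as $z_l$. Membership in $V_k$ depends only on prime divisors, and $z_l\notin\overline{V_k}$. So $n_l\notin V_k$ when $y$ is large. Hence
$$n_l\in A_{k_l}(\beta_l)\cap\rho_{k_l,t_l,j_l}\mathbb Z$$
for some $k_l>k$ and some $t_l,j_l,\beta_l$ with $\operatorname{dist}(\beta_l,t_l)\le1/k_l$.

Suppose $l\ne l'$ and $k_l\le k_{l'}$. If $\operatorname{dist}(\beta_{l'},t_l)\ge2/k_l$, then $g_{k_l,t_l,j_l}(n_{l'})>\delta_{k_l}$. By (8), $n_{l'}$ then shares with $n_l$ a prime greater than $k$, which is impossible. Therefore all the $\beta_l$ lie within $3/k$ of each other.

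Let $k\to\infty$ along a subsequence on which they converge to a common $\beta$. For each fixed $i$ we have $g_i(n_l)\to g_i(z_l)$, and $g_i(n_l)\ge\theta_i(\beta_l)$ for large $k$. This proves (9).

If $m(A\setminus U)=0$ there is nothing more to prove. Otherwise choose $z_1,z_2,\dots$ independently and uniformly from $A\setminus U$. Almost surely they lie in $\Omega$ and avoid every $\overline{V_k}$. By Borel–Cantelli they pairwise share only finitely many primes. They are also almost surely dense in the support of $m|_{A\setminus U}$.

By compactness of $Y$, a single $\beta$ satisfies (9) for all $r$. The closed set $\{z:g_i(z)\ge\theta_i(\beta)\text{ for all }i\}$ therefore contains almost all of $A\setminus U$. It differs from $A_\infty(\beta)$ by a null set. This completes Step 2.

### Step 3: $\beta\mapsto E(\beta)$ is continuous and injective

We have $E(\beta)\subseteq A_k(\beta)\cup U$. By (7), the difference has measure at most $a_k-\frac12+m(U\setminus V_{k-1})$, which tends to $0$ uniformly in $\beta$. Each map $\beta\mapsto A_k(\beta)\cup U$ is continuous in measure, so $E$ is continuous.

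Let $\beta\ne\beta'$. Choose $k$ with $3/k\le\operatorname{dist}(\beta,\beta')$, and $t\in T_k$ within $1/k$ of $\beta$. Put $\rho=\rho_{k,t,1}$. By (8), every element of $A_\infty(\beta')$ shares a prime with $\rho$.

The set $A_\infty(\beta)\setminus U$ has measure at least $\frac14$. Membership in it is preserved when the valuations at the primes of $\rho$ are lowered to zero, because $\theta_{k,t,1}(\beta)=0$ and $U$ is increasing. So the part of this set that is coprime to $\rho$ has positive measure. That part lies in $E(\beta)\setminus E(\beta')$, which proves injectivity.

Steps 1 and 2 show that $\mathcal E_{\max}=\{E(\beta):\beta\in Y\}$. Step 3 identifies this space with $Y$. ∎
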